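\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\no}{\noindent}
\newcommand{\la}{\lambda}
\newcommand{\step}[1]{\medskip\begin{center}{\it #1}\end{center}\smallskip\no\ignorespaces}

\begin{document}
\title{A short proof of the rigidity theorem for H\'{e}non maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bera, Pal and Verma on automorphisms of $\C^2$ that preserve both non-escaping sets of a H\'{e}non map. A formula for the degree lets us strip the factors of the H\'{e}non map off such an automorphism, one at a time, until an affine map is left. Jung's theorem, the rigidity of Green currents and B\"{o}ttcher functions are not needed. We also correct the treatment of translations in the original statement.
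\end{abstract}

\maketitle

\section{Introduction}

\no Two polynomials in one variable with the same Julia set commute up to a Euclidean symmetry of that set; this goes back to Baker--Er\"{e}menko \cite{BE} and Beardon \cite{Be}. Bera, Pal and Verma \cite{BPV} obtained a counterpart in $\C^2$ by describing all holomorphic automorphisms that preserve the two non-escaping sets of a H\'{e}non map. The aim of this note is to deduce their theorem from the basic properties of the Green's functions and a count of degrees.

\medskip

A {\it H\'{e}non map} will mean a composition
\begin{equation}\label{henon}
H = H_m \circ \cdots \circ H_1, \qquad H_j(x,y) = (b_j y + c_j,\; p_j(y) - \delta_j x),
\end{equation}
where $m \ge 1$, $b_j \delta_j \neq 0$ and $p_j$ is a polynomial of degree $d_j \ge 2$. We call the $H_j$ {\it H\'{e}non factors}. The degree of $H$ is $d = d_1 \cdots d_m$. Its non-escaping sets and Green's functions are
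\[
K_H^{\pm} = \{ z \in \C^2 : (H^{\pm n}(z))_{n \ge 0} \text{ is bounded} \}, \qquad
G_H^{\pm}(z) = \lim_{n \to \infty} \frac{1}{d^{n}} \log^+ \Vert H^{\pm n}(z) \Vert .
\]
An affine automorphism $(x,y) \mapsto (\alpha x + \beta, \gamma y + \eta)$ will be called {\it diagonal}, and ${\rm Aut}(\C^2)$ is the group of holomorphic automorphisms of $\C^2$.

\begin{thm}\label{main}
Let $H$ be a H\'{e}non map. There is a point $z_0 \in \C^2$, depending only on $H$, for which the following holds. Every $F \in {\rm Aut}(\C^2)$ with $F(K_H^{\pm}) = K_H^{\pm}$ is a polynomial automorphism. Moreover:
\begin{itemize}
\item[(i)] If $\deg F = 1$, then $F$ is diagonal.
\item[(ii)] If $\deg F \ge 2$, then one of $F, F^{-1}$ is a H\'{e}non map. Calling it $\tilde F$, we have
\[
\tilde F \circ H = C \circ H \circ \tilde F, \quad \text{where} \quad C\big(z_0 + (x,y)\big) = z_0 + (\delta_- x, \delta_+ y)
\]
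and $\vert \delta_{\pm} \vert = 1$. Also, $\tilde F^{m_0} = \sigma \circ H^{n_0}$ for some integers $m_0, n_0 \ge 1$ and some affine automorphism $\sigma$.
\item[(iii)] There is a H\'{e}non map $R$ such that each H\'{e}non map $F$ with $F(K_H^{\pm}) = K_H^{\pm}$ equals $\sigma_F \circ R^{r_F}$, with $\sigma_F$ an affine automorphism and $r_F \ge 1$ an integer.
\end{itemize}
Conversely, if $F \in {\rm Aut}(\C^2)$ satisfies $F \circ H = C \circ H \circ F$ for an affine automorphism $C$ with $C(K_H^{\pm}) = K_H^{\pm}$, then $F(K_H^{\pm}) = K_H^{\pm}$.
\end{thm}

Since a H\'{e}non map preserves its own non-escaping sets, (ii) gives:

\begin{cor}
H\'{e}non maps $F, H$ with $K_F^{\pm} = K_H^{\pm}$ commute up to a map $C$ as in {\rm (ii)}.
\end{cor}

The proof in \cite{BPV} first shows that $F$ is polynomial. It then decomposes $F$ by Jung's theorem and examines four types of words, invokes the rigidity theorem of Dinh--Sibony \cite{DS} to identify the Green's functions of $F$ and $H$, and compares their B\"{o}ttcher functions. A further lemma on degrees produces the common iterate.

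Several related arguments are known. Lamy \cite{L} proved that H\'{e}non maps with the same forward Green's function share an iterate, using the tree that comes from Jung's theorem. Cantat--Dujardin \cite{CD} showed that holomorphic conjugacies between H\'{e}non maps are polynomial. Vigny \cite{V} extended Lamy's theorem to regular automorphisms of $\C^k$ without Jung's theorem; there both maps are regular by hypothesis and no factorization is sought. Both \cite{CD} and \cite{V} start from the uniqueness of the Green current. Bera--Verma \cite{BV} dispense with the hypothesis on $K_H^-$ by working on a covering of $\C^2 \setminus K_H^+$; we do not recover that strengthening.

\medskip

Our proof runs as follows. An automorphism $F$ as in the theorem multiplies $G_H^{\pm}$ by constants $\la_{\pm}$, and its degree is exactly $\max(\la_+, \la_-)$. Since degrees are at least $1$, this forces $\la_+ \la_- = 1$. The same formula gives the degrees of
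\[
F, \quad F \circ H_1^{-1}, \quad F \circ H_1^{-1} \circ H_2^{-1}, \quad \ldots
\]
and an elementary inequality shows that, when $\la_+ \ge 1$, one of these degrees is $1$. Thus $F$ inherits a factorization from $H$, which is why Jung's theorem is not required. The remaining assertions are read off from the homomorphism $F \mapsto \la_+$.

The slicing argument that produces $\la_{\pm}$ is due to Buzzard--Forn{\ae}ss \cite{BF} and is also the first step in \cite{BPV}. Bounding degrees by the growth of the Green's functions is an idea found in \cite{L, BPV, CD, V}, and a barycentre is used in \cite{V} as we use it to find $z_0$. The factorization itself is what Lamy's picture of a map translating the axis of $H$ would suggest. The contribution of this note is its derivation from the degree formula, which replaces all the tools listed above.

\medskip

A comment on the statement is in order. In the arXiv version of \cite{BPV}, all the $c_j$ are zero and $C$ is linear, that is, $z_0 = 0$. The constants $c_j$ were added in \cite{B}. Example \ref{example} shows that (ii) is false in general without the $c_j$, and also without $z_0$. Only the choice of origin is at issue. By Proposition \ref{centred}, the original wording holds verbatim when $H$ is centred, and every $H$ becomes centred after a translation of coordinates. The proof of Theorem \ref{main} is complete at the end of Section 3.

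\section{Degrees and their relation with the Green's functions}

\no We use the following standard facts; see \cite{BS}, \cite{S}, or the summary in \cite[\S 2.1]{CD}.
\begin{itemize}
\item[(G1)] $G_H^{\pm}$ is continuous and non-negative, has zero set $K_H^{\pm}$, and is pluriharmonic on $\C^2 \setminus K_H^{\pm}$.
\item[(G2)] $G_H^{\pm}(z) - \log^+ \Vert z \Vert$ is bounded above on $\C^2$. For each $\epsilon > 0$ it is bounded on the cone $\{ \vert y \vert \ge \epsilon \vert x \vert \}$ in the case of $G_H^+$, and on the cone $\{ \vert x \vert \ge \epsilon \vert y \vert \}$ in the case of $G_H^-$.
\end{itemize}
They are usually stated for $b_j = 1$, $c_j = 0$, and conjugation by $(x,y) \mapsto (b_m x + c_m, y)$ reduces (\ref{henon}) to that case. By (G2),
\begin{equation}\label{max}
\max\big(G_H^+(z), G_H^-(z)\big) = \log^+ \Vert z \Vert + O(1) \quad \text{on } \C^2 .
\end{equation}
On a vertical line we have $G_H^+ = \log^+ \vert y \vert + O(1)$. Hence $K_H^+$ meets the line in a compact set, which is non-empty because a positive harmonic function on $\C$ is constant. In particular $K_H^+$ is unbounded, and by (G2) it tends to infinity only in the horizontal direction. The same holds for $K_H^-$ with $x$ and $y$ exchanged.

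\begin{lem}\label{unique}
Let $u \ge 0$ be continuous on $\C^2$, zero on $K_H^+$ and pluriharmonic off $K_H^+$. Then $u$ is a constant multiple of $G_H^+$. The analogous statement holds for $K_H^-$ and $G_H^-$.
\end{lem}

\begin{proof}
Fix $x$. The function $u(x, \cdot)$ is non-negative and harmonic outside a disc, so by B\^{o}cher's theorem \cite[Chapter 3]{ABR} it equals $\la(x) \log \vert y \vert + O(1)$ as $y \to \infty$, for some $\la(x) \ge 0$. Therefore
\[
v(y) = \big\vert u(x,y) - \la(x) G_H^+(x,y) \big\vert
\]
is bounded and continuous on $\C$. It vanishes on the non-empty slice of $K_H^+$ and is the modulus of a harmonic function elsewhere, so it is subharmonic. By Liouville's theorem, $v \equiv 0$.

For large $t$, the disc $\{ (\xi, t) : \vert \xi \vert < t \}$ misses $K_H^+$ by (G2). Harnack's inequality on this disc gives
\[
\frac{t - \vert x \vert}{t + \vert x \vert} \, u(0,t) \le u(x,t) \le \frac{t + \vert x \vert}{t - \vert x \vert} \, u(0,t).
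\]
Dividing by $\log t$ and letting $t \to \infty$ yields $\la(x) = \la(0)$. For $K_H^-$, exchange $x$ and $y$.
\end{proof}

For H\'{e}non maps $H'$ and $H$, let $\Gamma(H', H)$ be the set of $A \in {\rm Aut}(\C^2)$ with $A(K_{H'}^{\pm}) = K_H^{\pm}$. For such an $A$, Lemma \ref{unique} applies to $G_H^{\pm} \circ A$, so
\begin{equation}\label{mult}
G_H^{\pm} \circ A = \la_{\pm} G_{H'}^{\pm}
\end{equation}
with constants $\la_{\pm} > 0$. We call $(\la_+, \la_-)$ the {\it multipliers} of $A$. They multiply under composition.

\begin{prop}\label{degree}
Let $A \in \Gamma(H', H)$ have multipliers $(\la_+, \la_-)$.
\begin{itemize}
\item[(a)] $A$ is polynomial and $\deg A = \max(\la_+, \la_-)$.
\item[(b)] If $A$ is affine, then it is diagonal.
\item[(c)] If $A$ is a H\'{e}non map of degree $D$, then $(\la_+, \la_-) = (D, 1/D)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By (\ref{max}) and (\ref{mult}),
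\[
\log^+ \Vert A(z) \Vert = \max\big( \la_+ G_{H'}^+(z), \la_- G_{H'}^-(z) \big) + O(1).
\]
By (G2), the right side is at most $\max(\la_+, \la_-) \log^+ \Vert z \Vert + O(1)$, with equality along one of the coordinate axes. The upper bound makes $A$ a polynomial map of degree at most $\max(\la_+, \la_-)$, and the equality excludes a smaller degree.

(b) The linear part of $A$ must preserve the direction in which the sets $K^+$ tend to infinity, and likewise for the sets $K^-$. These are the two coordinate directions.

(c) By induction on the number of factors, the second component of $A(0,y)$ has degree $D$ in $y$ and the first has smaller degree. So $G_H^+(A(0,y)) = D \log \vert y \vert + O(1)$ as $y \to \infty$, by (G2), and (\ref{mult}) gives $\la_+ = D$. The same argument applied to $G_{H'}^-(A^{-1}(x,0))$ gives $1/\la_- = D$.
\end{proof}

The only algebra we need is the following observation.

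\begin{lem}\label{gap}
If $A$ is a polynomial automorphism and $h$ is a H\'{e}non factor of degree $k$, then $\deg A \ge k$ or $\deg (A \circ h) \ge k$.
\end{lem}

\begin{proof}
Suppose that $\deg A < k$, and let $P$ be a component of $A$ that involves $y$. Write $h(0,t) = (bt + c, p(t))$. This substitution turns a monomial $x^i y^l$ of $P$ into a polynomial in $t$ of degree $i + kl$. These degrees are distinct because $0 \le i < k$, and one of them is at least $k$. Hence $P(h(0,t))$ has degree at least $k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\no Let $\Gamma = \Gamma(H,H)$ be the group of automorphisms that preserve $K_H^{\pm}$. By Proposition \ref{degree}, its elements are polynomial, (i) holds, and $H$ has multipliers $(d, 1/d)$.

\step{The multipliers of every $F \in \Gamma$ satisfy $\la_+ \la_- = 1$:}
Suppose not. Replacing $F$ by a suitable positive or negative iterate, we may assume that $\la_+ \la_- < 1/d$. Composing with an iterate of $H$ does not change this product, and lets us arrange that $1/d \le \la_+ < 1$. Then $\la_- < 1$ as well, so $\deg F < 1$. This is absurd.

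\medskip

Write $\la(F) = \la_+$. Then $\la : \Gamma \to (0, \infty)$ is a homomorphism with
\begin{equation}\label{deg}
\deg F = \max\big( \la(F), 1/\la(F) \big).
\end{equation}
Its kernel $\Sigma$ therefore consists precisely of the affine maps in $\Gamma$.

\step{If $\la(F) > 1$, then $F$ is a H\'{e}non map:}
Extend the sequence of factors periodically by $H_{j+m} = H_j$, and put
\[
W_j = H_j \circ \cdots \circ H_1, \qquad D_j = d_1 \cdots d_j, \qquad H^{(j)} = H_{j+m} \circ \cdots \circ H_{j+1}
\]
for $j \ge 0$, with $W_0 = {\rm id}$ and $D_0 = 1$. The H\'{e}non map $H^{(j)}$ equals $W_j \circ H \circ W_j^{-1}$. So $W_j \in \Gamma(H, H^{(j)})$, and its multipliers are $(D_j, 1/D_j)$ by Proposition \ref{degree}(c).

Let $F \in \Gamma$ with $\la = \la(F) \ge 1$. The maps $F_j = F \circ W_j^{-1} \in \Gamma(H^{(j)}, H)$ have multipliers $(\la/D_j, D_j/\la)$. Choose $j \ge 0$ with $D_j \le \la < D_{j+1}$. By Proposition \ref{degree}(a),
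\[
\deg F_j = \frac{\la}{D_j} < d_{j+1}, \qquad \deg F_{j+1} = \frac{D_{j+1}}{\la}.
\]
Since $F_j = F_{j+1} \circ H_{j+1}$, Lemma \ref{gap} gives $D_{j+1}/\la \ge d_{j+1}$, that is, $\la \le D_j$. Hence $\la = D_j$ and $F_j$ is affine. By Proposition \ref{degree}(b),
\begin{equation}\label{factor}
F = \sigma \circ H_j \circ \cdots \circ H_1 \quad \text{with $\sigma$ diagonal.}
\end{equation}
If $\la > 1$, then $j \ge 1$ and $\sigma \circ H_j$ is a H\'{e}non factor, so $F$ is a H\'{e}non map. In view of (\ref{deg}), this proves the first assertion of (ii).

\step{$F$ and $H$ commute up to a rotation:}
Fix $t$ so large that $B = \{ \max(G_H^+, G_H^-) \le t \}$ has non-empty interior. By (\ref{max}), $B$ is compact. Let $z_0$ be its barycentre for Lebesgue measure. Every $C \in \Sigma$ is diagonal and preserves $G_H^{\pm}$, so it maps $B$ onto itself. It therefore fixes $z_0$ and has the form
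\[
C\big(z_0 + (x,y)\big) = z_0 + (\delta_- x, \delta_+ y).
\]
It preserves the diameters of the two coordinate projections of $B$, so $\vert \delta_{\pm} \vert = 1$. For any $F \in \Gamma$, the commutator $C = F \circ H \circ F^{-1} \circ H^{-1}$ lies in $\ker \la = \Sigma$, and $F \circ H = C \circ H \circ F$.

\step{The generator $R$ and the common iterate:}
The group $\la(\Gamma)$ contains $d$ and, by (\ref{deg}), misses the interval $(1,2)$. It is therefore infinite cyclic. Choose $R \in \Gamma$ such that $\la(R) > 1$ generates it; then $R$ is a H\'{e}non map. Any H\'{e}non map $F \in \Gamma$ has $\la(F) = \deg F > 1$ by Proposition \ref{degree}(c). So $\la(F) = \la(R)^{r_F}$ for an integer $r_F \ge 1$, and $F \circ R^{-r_F} \in \Sigma$. This is (iii). Also $F^{r_H} \circ H^{-r_F} \in \Sigma$, which completes (ii).

\step{The converse:}
Let $\tilde H = C \circ H = F \circ H \circ F^{-1}$. Since $C \in \Sigma$, we have $G_H^{\pm} \circ \tilde H = d^{\pm 1} G_H^{\pm}$, and (\ref{max}) gives
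\[
\log^+ \Vert \tilde H^n(z) \Vert = \max\big( d^n G_H^+(z), d^{-n} G_H^-(z) \big) + O(1)
\]
uniformly in $n \in \mathbb Z$. So the points with bounded forward (respectively backward) $\tilde H$-orbit form the set $K_H^+$ (respectively $K_H^-$). As $F$ conjugates $H$ to $\tilde H$, these sets are also $F(K_H^+)$ and $F(K_H^-)$. \qed

\section{Two remarks on the choice of origin}

\no We first show that the constants $c_j$ and the point $z_0$ are needed, and then that both disappear in suitable coordinates. The example is a translate of a familiar symmetry of quadratic H\'{e}non maps; compare the introduction of \cite{BV}.

\begin{exam}\label{example}
Let $H(x,y) = (y, (y-1)^2 + 2 - x)$. In the coordinates $X = x - 1$, $Y = y - 1$, this is $(X,Y) \mapsto (Y, Y^2 - X)$. Let $\omega = e^{2\pi i/3}$, and let $L$ be the map $(X,Y) \mapsto (\omega X, \omega^2 Y)$. Then $H \circ L = L^{-1} \circ H$, so $L$ and $F = L \circ H$ preserve $K_H^{\pm}$.

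The map $F$ has degree $2$ and first component $\omega y + 1 - \omega$, while the first component of $F^{-1}$ is quadratic. So neither is of the form (\ref{henon}) with all $c_j = 0$. Moreover, the only $C$ with $F \circ H = C \circ H \circ F$ is $C = L^2$. It sends $(x,y) = (0,0)$ to $(1 - \omega^2, 1 - \omega)$, so it is not linear.
\end{exam}

Call $H$ {\it centred} if, for every $j$, we have $c_j = 0$ and $p_j$ has no term of degree $d_j - 1$. This is part of the usual normalization of Friedland--Milnor \cite{FM}. It can always be achieved by a translation. Indeed, with indices taken modulo $m$, let $v_{j-1}$ be the mean of the roots of $p_j$, and let $T_j$ be the translation by $(b_j v_{j-1} + c_j, v_j)$. Then the factors $T_j^{-1} \circ H_j \circ T_{j-1}$ are centred, and their composition is $T_0^{-1} \circ H \circ T_0$.

\begin{prop}\label{centred}
If $H$ is centred, then the map $\sigma$ in {\rm (\ref{factor})} is linear. Consequently, Theorem \ref{main} holds with $z_0 = 0$, and with $\tilde F$ and $R$ of the form {\rm (\ref{henon})} with all $c_j = 0$.
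\end{prop}

\begin{proof}
For a centred map of degree $d$ and fixed $x$, induction on the number of factors shows that the second component is $a y^d + O(\vert y \vert^{d-2})$ with $a \neq 0$. Likewise, for fixed $y$, the first component of the inverse is $a' x^d + O(\vert x \vert^{d-2})$ with $a' \neq 0$. This applies to both $H$ and $H^{(j)}$.

Let $F = \sigma \circ W_j$ with $\sigma(x,y) = (\alpha x + \beta, \gamma y + \eta)$. The commutators $C_{\pm} = F \circ H^{\pm 1} \circ F^{-1} \circ H^{\mp 1}$ lie in $\Sigma$, so they are diagonal, and
\[
\sigma \circ \big(H^{(j)}\big)^{\pm 1} = C_{\pm} \circ H^{\pm 1} \circ \sigma .
\]
Take the plus sign and compare second components for fixed $x$. The left side has no term in $y^{d-1}$. The right side is a non-zero multiple of $(\gamma y + \eta)^d + O(\vert y \vert^{d-2})$. Hence $\eta = 0$. The minus sign and the first components give $\beta = 0$ in the same way.

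The case $j = 0$ says that every element of $\Sigma$ is linear, so we may take $z_0 = 0$. For $j \ge 1$, the factor $\sigma \circ H_j$ has no constant term in its first component.
\end{proof}

\end{document}
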